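# Closing the blind directions of CP-violation in Higgs–gauge interactions with radiative decay widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** CP-odd observables measure one of the three CP-violating electroweak Higgs–gauge couplings well and leave the others poorly separated. Decay rates are usually excluded from such fits because they also depend on CP-even and dimension-8 operators. I show that the $h\to\gamma\gamma$ and $h\to Z\gamma$ widths give confidence intervals that remain valid for arbitrary CP-even contributions to these decays. With all three CP-odd operators free, existing data give $c_{H\tilde B}/\Lambda^2\in[-0.28,0.34]\ \mathrm{TeV}^{-2}$ at 95% CL. This narrows to $[-0.15,0.27]\ \mathrm{TeV}^{-2}$ under a stated assumption on the response of the latest ATLAS combination. I also derive closed-form upper and lower bounds on the information that $h\to4\ell$ decays carry about the CP-odd $hZ\gamma$ coupling. At leading order and with the standard dilepton mass cut, even a perfect detector needs about $2\times10^8$ Higgs bosons or more to match the present width constraint through interference.

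## I. Introduction

Electroweak baryogenesis needs more CP violation than the Standard Model (SM) contains, and the interactions of the Higgs boson are a natural place to look for it. In the SM Effective Field Theory (SMEFT), four CP-odd dimension-6 operators couple the Higgs and gauge fields [1]. Electric dipole moments constrain them strongly, but indirectly and subject to cancellations [2]. This Letter concerns direct constraints.

Bernlochner et al. [3] studied these operators using only their interference with the SM. They found that the signed angle $\Delta\phi_{jj}$ leaves three blind directions. They proposed lifting them by separating the production modes and adding the decay-plane angle $\Phi$ of $h\to4\ell$. For $3000\ \mathrm{fb}^{-1}$ they projected marginalised limits of 1.2, 0.65 and 1.5 TeV$^{-2}$ on the coefficients of $O_{H\tilde W}$, $O_{H\tilde B}$ and $O_{H\tilde WB}$. They omitted rates because squared dimension-6 terms are of the same order as unknown dimension-8 terms.

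Machine learning [4] and optimal observables [5] have since improved on $\Phi$. ATLAS has now combined five channels, finding $c_{H\tilde W}/\Lambda^2\in[-0.14,0.49]$ TeV$^{-2}$ with the other coefficients set to zero [6]. Its simultaneous fit leaves $c_{H\tilde B}$ and $c_{H\tilde WB}$ strongly correlated. Production of $W\gamma$ constrains $c_{H\tilde WB}$ separately [7], but $c_{H\tilde B}$ is hard to reach [8].

The sensitivity of radiative widths to these operators has long been known [9–11]. The closest work is that of Davis et al. [12], who compare real- and virtual-photon probes in simulated data. CMS has used the strength of the real-photon probes to justify setting the photon couplings to zero [13]. The smallness of the $Z\gamma$ interference in $h\to4\ell$ is known from angular asymmetries and numerical studies [14, 15].

In this Letter I add two results. The first is a set of simultaneous intervals from measured data, in which the photon couplings are left free and their CP-even parts are arbitrary. The second is an analytic limit on the sensitivity of every interference observable built from the four leptons. It shows that better observables cannot reproduce the gain with existing data.

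Section II derives the width constraints and Sec. III turns them into confidence intervals. Section IV applies them to data. Section V bounds the reach of decay observables, and Sec. VI concludes.

## II. Theoretical framework

The operators are

$$
\begin{aligned}
O_{H\tilde G}&=H^\dagger H\,G^{a\mu\nu}\tilde G^a_{\mu\nu}, &
O_{H\tilde W}&=H^\dagger H\,W^{a\mu\nu}\tilde W^a_{\mu\nu},\\
O_{H\tilde B}&=H^\dagger H\,B^{\mu\nu}\tilde B_{\mu\nu}, &
O_{H\tilde WB}&=H^\dagger\tau^aH\,B^{\mu\nu}\tilde W^a_{\mu\nu},
\end{aligned}\tag{1}
$$

with Pauli matrices $\tau^a$. I abbreviate their coefficients $c_i/\Lambda^2$ as $\tilde c_G,\tilde c_W,\tilde c_B,\tilde c_{WB}$ and quote all couplings in TeV$^{-2}$. The sine, cosine and tangent of the weak mixing angle are $s$, $c$ and $t$.

Substituting $W^3=cZ+sA$ and $B=cA-sZ$ gives

$$
\mathcal L\supset vh\left(\tilde C_{\gamma\gamma}A^{\mu\nu}\tilde A_{\mu\nu}+\tilde C_{Z\gamma}Z^{\mu\nu}\tilde A_{\mu\nu}\right),
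$$

where

$$
\begin{aligned}
\tilde C_{\gamma\gamma}&=s^2\tilde c_W+c^2\tilde c_B-sc\,\tilde c_{WB},\\
\tilde C_{Z\gamma}&=2sc\,(\tilde c_W-\tilde c_B)-(c^2-s^2)\,\tilde c_{WB}.
\end{aligned}\tag{2}
$$

Solving for the two poorly separated coefficients,

$$
\begin{aligned}
\tilde c_B&=t^2\tilde c_W+(1-t^2)\,\tilde C_{\gamma\gamma}-t\,\tilde C_{Z\gamma},\\
\tilde c_{WB}&=2t\,\tilde c_W-2t\,\tilde C_{\gamma\gamma}-\tilde C_{Z\gamma}.
\end{aligned}\tag{3}
$$

Angular momentum conservation allows only two helicity amplitudes for a scalar decaying to $f=\gamma\gamma$ or $Z\gamma$. They can be written as $\mathcal A_\pm\propto C_f\pm i\tilde C_f$, which defines two complex form factors to all orders. CP exchanges the two helicity states, so $C_f$ is CP-even and $\tilde C_f$ is CP-odd. The cross term cancels in the helicity sum:

$$
\begin{aligned}
\Gamma_{\gamma\gamma}&=\frac{v^2m_h^3}{4\pi}\left(|C_{\gamma\gamma}|^2+|\tilde C_{\gamma\gamma}|^2\right),\\
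\Gamma_{Z\gamma}&=\frac{v^2m_h^3}{8\pi}\Big(1-\frac{m_Z^2}{m_h^2}\Big)^3\left(|C_{Z\gamma}|^2+|\tilde C_{Z\gamma}|^2\right).
\end{aligned}\tag{4}
$$

Dropping the non-negative term $|C_f|^2$ gives

$$
|\tilde C_f|\le C_f^0\sqrt{\Gamma_f/\Gamma_f^{\rm SM}},\qquad C^0_{\gamma\gamma}=0.0314,\quad C^0_{Z\gamma}=0.114 .\tag{5}
$$

The constants follow from Eq. (4) with $m_h=125.09$ GeV, $v=246.2$ GeV and SM widths of 9.31 keV and 6.32 keV [16].

The dimension-8 objection does not apply to Eq. (5). Every term that interferes with the SM in these widths belongs to $C_f$, whatever its dimension or loop order. Such terms can at most cancel the SM amplitude, which is loop-suppressed, and Eq. (5) allows for a complete cancellation.

The EFT is truncated only when $\tilde C_f$ is identified with Eq. (2). Every correction to that identification contains a CP-odd coefficient and an extra loop factor or power of $v^2/\Lambda^2$. A tree-level fit to asymmetries neglects the same corrections.

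No stronger bound follows from these widths when the CP-even operators are free. Those operators enter $C_f$ through the same linear map as in Eq. (2), which has rank two. Up to the small absorptive parts of the SM loops, they can therefore restore both widths at any point that satisfies Eq. (5).

To remove the total width and the production rate, I use the ratios of signal strengths $\rho_f=\mu_f/\mu_{4\ell}$. All three channels are dominated by gluon fusion, and I take their production factors to be equal. Then

$$\Gamma_f/\Gamma_f^{\rm SM}=K\rho_f,\qquad K=\Gamma_{4\ell}/\Gamma_{4\ell}^{\rm SM}.$$

The four-lepton decay occurs at tree level, so $K=1+\mathcal O(v^2/\Lambda^2)$. This factor only rescales the bound by $\sqrt K$, and I set it to one.

The same argument gives the familiar gluonic bound $|\tilde c_G|\le C^0_{gg}(\sigma_{ggF}/\sigma_{ggF}^{\rm SM})^{1/2}$. Here $C^0_{gg}=\alpha_s/(12\pi v^2)\simeq0.05$ at leading order for a heavy top quark. The degeneracy of $\tilde c_G$ with a CP-odd top Yukawa coupling [17] remains, and I do not consider this operator further.

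## III. Statistical framework

Equations (3) and (5) confine the coefficients to a narrow tube around the line

$$(\tilde c_W,\tilde c_B,\tilde c_{WB})\propto(1,t^2,2t).$$

One asymmetry measurement then fixes the position along the tube.

Consider a linearised fit for $\tilde c_W$ that sets the other coefficients to zero. If they are in fact non-zero, the fit measures

$$
m=\tilde c_W+\epsilon_B\,\tilde c_B+\epsilon_{WB}\,\tilde c_{WB},\qquad \epsilon_j=I_{Wj}/I_{WW},\tag{6}
$$

where $I_{ij}$ is the information matrix of its data. Define $\kappa=1+t^2\epsilon_B+2t\epsilon_{WB}$. Inserting Eq. (3) into Eq. (6) gives

$$
\begin{aligned}
\kappa\,\tilde c_W&=m-\left[(1-t^2)\epsilon_B-2t\epsilon_{WB}\right]\tilde C_{\gamma\gamma}+(t\epsilon_B+\epsilon_{WB})\,\tilde C_{Z\gamma},\\
\kappa\,\tilde c_B&=t^2m+(1-t^2+2t\epsilon_{WB})\,\tilde C_{\gamma\gamma}-t(1+t\epsilon_{WB})\,\tilde C_{Z\gamma},\\
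\kappa\,\tilde c_{WB}&=2t\,m-2t(1+\epsilon_B)\,\tilde C_{\gamma\gamma}-(1-t^2\epsilon_B)\,\tilde C_{Z\gamma}.
\end{aligned}\tag{7}
$$

Each coefficient thus has the form $\theta=am+\sum_f b_f\tilde C_f$.

The widths bound $\tilde C_f$ without determining it, so the usual $\Delta\chi^2$ rule need not give the stated coverage. I instead bound each end of the allowed range separately, as is done for partially identified parameters in statistics [18].

Since $\sqrt\rho\le(1+\rho)/2$, Eq. (5) implies

$$|\tilde C_f|\le R_f\equiv C_f^0(1+\rho_f)/2.$$

I take the estimates $\hat m$ and $\hat R_f$ to be Gaussian, with standard deviations $\sigma_m$ and $\sigma_f$. The asymmetry fits float their normalisations, so I treat $\hat m$ as uncorrelated with the rates. The correlation between the two rates is left arbitrary. The interval with endpoints

$$
\theta_\pm=a\hat m\pm\Big[\sum_f|b_f|\hat R_f+1.96\,\Sigma\Big],\qquad
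\Sigma^2=a^2\sigma_m^2+\Big(\sum_f|b_f|\sigma_f\Big)^2,\tag{8}
$$

then covers $\theta$ with probability at least 95%, for all values of $C_f$ and of the other CP-odd coefficients.

To prove this, note that $\theta\le U\equiv am+\sum_f|b_f|R_f$. The corresponding estimate $\hat U$ is Gaussian with mean $U$ and standard deviation at most $\Sigma$. Hence

$$P(\theta>\theta_+)\le P(\hat U<U-1.96\,\Sigma)\le2.5\%.$$

The same argument applies to the lower endpoint, and the two probabilities add to at most 5%.

Suppose the $\epsilon_j$ are known only to lie in a rectangle on which $\kappa>0$. Taking the most extreme endpoints over the rectangle preserves the coverage. By Eqs. (7) and (8), both $\theta_+$ and $-\theta_-$ are convex functions of the $\epsilon_j$ divided by the positive affine function $\kappa$. Their sublevel sets are therefore convex, so their maxima occur at corners. Only four points need to be evaluated.

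## IV. Results with existing measurements

Table I lists the rate inputs.[^1] I use unweighted averages. For $\gamma\gamma$ and $4\ell$ I do not reduce the uncertainty on averaging, to allow for shared systematic effects. The $Z\gamma$ measurements are statistically limited, so I treat them as independent and use the larger error of each.

| Channel | ATLAS | CMS | Value used |
|---|---|---|---|
| $\gamma\gamma$ [19] | $1.04^{+0.10}_{-0.09}$ | $1.12\pm0.09$ | $1.08\pm0.10$ |
| $4\ell$ [20] | $1.01\pm0.11$ | $0.94\pm0.11$ | $0.975\pm0.11$ |
| $Z\gamma$ [21] | $1.3^{+0.6}_{-0.5}$ | $1.10^{+0.52}_{-0.61}$ | $1.20\pm0.43$ |

*Table I. Signal strengths.*

These give $\rho_{\gamma\gamma}=1.11\pm0.16$ and $\rho_{Z\gamma}=1.23\pm0.46$, and hence

$$
\hat R_{\gamma\gamma}=0.0331\pm0.0025,\qquad \hat R_{Z\gamma}=0.127\pm0.026.\tag{9}
$$

Inserting the one-sided 95% upper limits on $\rho_f$ into Eq. (5) gives

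$$
|\tilde C_{\gamma\gamma}|<0.037,\qquad|\tilde C_{Z\gamma}|<0.161 .\tag{10}
$$

I take $s^2=0.223$, corresponding to the input scheme of Ref. [6]. I consider two choices of $m$, each modelled by a Gaussian that reproduces the quoted interval.

**$Wh$ input.** Associated $Wh$ production depends only on $\tilde c_W$ [6], so $\epsilon_B=\epsilon_{WB}=0$. The preliminary ATLAS interval is $[-0.62,0.85]$ [22]. It is a linearised result, and this channel alone gives no 95% interval once quadratic terms are included [6].

**Combined input.** The five-channel interval is $[-0.14,0.49]$, and it changes only to $[-0.13,0.60]$ with quadratic terms [6]. I do not have its response coefficients, and I assume

$$
0\le\epsilon_B\le1,\qquad-0.15\le\epsilon_{WB}\le1 .\tag{11}
$$

This range is motivated by the channel descriptions in Ref. [6]. The two additional operators are subleading in vector-boson fusion. The reported correlations indicate positive contributions to the $\epsilon_j$, except for that of $h\to4\ell$ to $\epsilon_{WB}$.

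The size of that exception can be estimated from the Cauchy–Schwarz inequality. The expected 95% half-widths in $h\to4\ell$ are 1.27 for $\tilde c_W$ and 0.72 for $\tilde c_{WB}$ [5], and that of the combination is 0.285. The contribution is therefore at most about $0.285^2/(1.27\times0.72)=0.09$ in magnitude.

Table II gives the results. As an example, the extreme corner for $\tilde c_B$ is $(\epsilon_B,\epsilon_{WB})=(0,-0.15)$, where

$$0.839\,\tilde c_B=0.287\,m+0.552\,\tilde C_{\gamma\gamma}-0.493\,\tilde C_{Z\gamma}.$$

With $\hat m=0.175$ and $1.96\,\sigma_m=0.315$, Eq. (8) gives the endpoints $[0.050\pm(0.081+0.095)]/0.839$.

| | This work, $Wh$ input | This work, combined input | ATLAS $4\ell$, one operator at a time [5] | Projection for 3000 fb$^{-1}$ [3] |
|---|---|---|---|---|
| $\tilde c_B$ | $[-0.28,0.34]$ | $[-0.15,0.27]$ | $[-0.61,0.54]$ | $[-0.65,0.65]$ |
| $\tilde c_{WB}$ | $[-0.83,1.08]$ | $[-0.38,0.83]$ | $[-0.97,0.98]$ | $[-1.5,1.5]$ |
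| $\tilde c_W$ | $[-0.62,0.85]$ (input) | $[-0.20,0.62]$ | $[-0.81,1.54]$ | $[-1.2,1.2]$ |

*Table II. Constraints in TeV$^{-2}$. The first two columns are 95% intervals with the other CP-odd coefficients and both CP-even photon form factors free. The second column assumes Eq. (11).*

With either input, all three intervals are already narrower than the high-luminosity projection of Ref. [3]. With the combined input the gain is a factor of 2.5 to 3. Taking $K=1.2$ would move the endpoints for $\tilde c_B$ by about 0.01.

The main advance over current results concerns $\tilde c_B$. Production asymmetries are very weakly sensitive to it (see Table I of Ref. [3]), so the fit of Ref. [6] relies on the four-lepton data of Ref. [5]. My two intervals are 1.9 and 2.7 times narrower than the one those data give even when every other operator is set to zero. I did not have the numerical simultaneous intervals of Ref. [6], which are displayed in a figure, so this comparison is indirect.

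I do not claim to improve on the dedicated constraints on $\tilde c_W$ [6] or on $\tilde c_{WB}$ [7]. The latter can serve as a further input, because Eq. (3) implies

$$
\tilde c_B=\tfrac t2\,\tilde c_{WB}+\tilde C_{\gamma\gamma}-\tfrac t2\,\tilde C_{Z\gamma},\tag{12}
$$

to which Eq. (8) applies unchanged.

## V. Limits on enhancing the sensitivity with decay observables

The thickness of the tube is dominated by $\tilde C_{Z\gamma}$. It is natural to ask whether a better four-lepton observable could measure this coupling more tightly than Eq. (10).

Following Ref. [23], I use the Fisher information. Let $x=\tilde C_{Z\gamma}/C^0_{Z\gamma}$, and let $n$ be the expected density of events in phase space. Then

$$
I=\int\frac{(\partial_xn)^2}{n}\bigg|_{x=0}.\tag{13}
$$

Any locally unbiased estimator of $x$ has variance at least $1/I$. Selection, resolution, backgrounds and marginalisation over other couplings can only reduce the information. An upper bound on $I$ therefore applies to every interference analysis of the decay, including those that use machine learning.

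I work at tree level, with massless leptons, and at leading order in $\Gamma_Z/m_Z$. One pair then has mass $m_1=m_Z$, and exchange diagrams for identical leptons drop out. The other pair has mass $m_2$. Define

$$
\gamma=\frac{m_h^2-m_1^2-m_2^2}{2m_1m_2},\qquad\beta=\sqrt{\gamma^2-1}.
$$

Take a common $z$ axis along the decay direction. In the rest frames of the two pairs, the lepton currents with chiralities $\sigma,\tau=\pm1$ are proportional to

$$
\begin{aligned}
j_1&=(\cos\theta_1,\ i\sigma,\ -\sin\theta_1),\\
j_2&=(\cos\theta_2\cos\Phi-i\tau\sin\Phi,\ \cos\theta_2\sin\Phi+i\tau\cos\Phi,\ -\sin\theta_2).
\end{aligned}
$$

Write $p=\cos\theta_1\cos\theta_2$, $q=\sin\theta_1\sin\theta_2$ and $d=\sigma\cos\theta_2-\tau\cos\theta_1$. Contracting the currents with the SM vertex and with the CP-odd vertex gives, respectively,

$$
\begin{aligned}
E&=j_1^xj_2^x+j_1^yj_2^y+\gamma j_1^zj_2^z=\gamma q+(p-\sigma\tau)\cos\Phi+id\sin\Phi,\\
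O&=\beta\,(j_1^xj_2^y-j_1^yj_2^x)=\beta\left[(p-\sigma\tau)\sin\Phi-id\cos\Phi\right].
\end{aligned}\tag{14}
$$

The amplitude is proportional to $g_\sigma g_\tau E+x\,\xi\,g_\sigma O$, where $g_\sigma$ are the chiral $Z$ couplings. The factor $\xi$ is independent of the angles. It is real because both terms share the resonant propagator.

Now introduce

$$
X=p+\gamma q\cos\Phi,\quad Y=\beta q\sin\Phi,\quad z=\gamma p+q\cos\Phi,\quad\Delta=1+X^2+Y^2 .
$$

The identity $(p-\sigma\tau)^2-d^2=q^2$ gives

$$
|E|^2=\Delta-2\sigma\tau X,\qquad \mathrm{Re}(E^*O)=Y(z-\sigma\tau\gamma),\qquad\langle|O|^2\rangle=\tfrac89\beta^2,\tag{15}
$$

where the brackets denote the uniform average over $\cos\theta_1$, $\cos\theta_2$ and $\Phi$.

The sums over chiralities depend on

$$r=\frac{g_L+g_R}{g_L-g_R}=1-4s^2_{\rm eff}=0.074,\qquad A=\frac{2r}{1+r^2},\qquad \nu=\frac{2}{1+r^2}.$$

With $G=g_L^2+g_R^2$, the three terms of the squared amplitude are:

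- the SM term, $G^2(\Delta-2A^2X)$;
- the interference, $2x\xi\,G(g_L+g_R)\,Y(z-\nu\gamma)$;
- the quadratic term, whose angular average is $\tfrac{16}9x^2\xi^2G\beta^2$.

Let $N_2$ be the number of events from the quadratic term at $x=1$. At fixed $m_2$, the normalisation and $\xi$ cancel in the ratio

$$
\frac{dI}{dN_2}=\frac{9r^2}{2(1+r^2)\beta^2}\,J,\qquad J=\left\langle\frac{Y^2(z-\nu\gamma)^2}{\Delta-2A^2X}\right\rangle .\tag{16}
$$

**Upper bound.** Since $2|X|\le\Delta$, the denominator of $J$ is at least $(1-A^2)\Delta$. The reflection $(\cos\theta_2,\Phi)\to(-\cos\theta_2,\pi-\Phi)$ reverses $X$ and $z$ and preserves $Y$ and $\Delta$. The term linear in $z$ then averages to zero. Also $|z|\le\gamma(|p|+q)\le\gamma$, so

$$
J\le\frac{(1+\nu^2)\gamma^2}{1-A^2}\left\langle\frac{Y^2}{\Delta}\right\rangle .\tag{17}
$$

Set $u=\beta q$ and $k=\beta p/\gamma$. Since $X^2\ge(\beta X/\gamma)^2$,

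$$\Delta\ge D_0+D_1\cos\Phi,\qquad D_0=1+u^2+k^2,\quad D_1=2uk.$$

These coefficients satisfy $D_0^2-D_1^2=(1+u^2-k^2)^2+4k^2$. Therefore

$$
\int_0^{2\pi}\frac{d\Phi}{2\pi}\,\frac{u^2\sin^2\Phi}{D_0+D_1\cos\Phi}=\frac{u^2}{D_0+\sqrt{D_0^2-D_1^2}}\le\frac{u^2}{2(1+u^2)} .
$$

The last expression is concave in $u^2$, and $\langle u^2\rangle=4\beta^2/9$. Jensen's inequality gives

$$
\left\langle Y^2/\Delta\right\rangle\le\frac{2\beta^2}{5+4\gamma^2}.\tag{18}
$$

**Lower bound.** Apply the Cauchy–Schwarz inequality with the test function $\sin\Phi$. The same reflection removes the terms odd in $X$ or $z$, leaving

$$
J\ge\nu^2\gamma^2\,\frac{\langle Y\sin\Phi\rangle^2}{\langle\Delta\sin^2\Phi\rangle},\qquad
\langle Y\sin\Phi\rangle=\frac{\pi^2\beta}{32},\quad\langle\Delta\sin^2\Phi\rangle=\frac{7+4\gamma^2}{18}.\tag{19}
$$

Combining Eqs. (16)–(19),

$$
\boxed{\ \frac{81\pi^4r^2}{256(1+r^2)^3}\,\frac{\gamma^2}{7+4\gamma^2}\ \le\ \frac{dI}{dN_2}\ \le\ \frac{9r^2(1+\nu^2)}{(1+r^2)(1-A^2)}\,\frac{\gamma^2}{5+4\gamma^2}\ }\tag{20}
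$$

The two prefactors are 0.166 and 0.248. For all $\gamma\ge1$ the lower bound is at least 0.547 times the upper one, and it is attained by the moment of $\sin\Phi$ in bins of $m_2$. In this ideal setting, no observable can reduce the uncertainty of that simple moment by more than a factor of 1.36.

It remains to integrate over $m_2$. The internal-conversion formula [24], summed over electrons and muons in both pairs, is

$$
dN_2=N_h\,B^{\rm SM}_{Z\gamma}\;2B_{Z\to ee}\;\frac{2\alpha}{3\pi}\,\frac{dm_2^2}{m_2^2}
\left[\Big(1-\frac{m_2^2}{m_-^2}\Big)\Big(1-\frac{m_2^2}{m_+^2}\Big)\right]^{3/2}.\tag{21}
$$

Here $m_\pm=m_h\pm m_Z$, and $N_h$ is the number of Higgs bosons produced. Dropping the factor that contains $m_+$ bounds the mass integral by

$$2\left(\operatorname{artanh}y-y-\tfrac13y^3\right),\qquad y^2=1-m_{\rm cut}^2/m_-^2.$$

For the standard cut $m_2>12$ GeV this equals 0.98. The cut also implies $\gamma\le3.29$, so $\gamma^2/(5+4\gamma^2)\le0.225$. With $B_{Z\gamma}^{\rm SM}=1.54\times10^{-3}$, $B_{Z\to ee}=0.0337$ and $\alpha=1/130$, the result is

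$$
I\le9.3\times10^{-9}\,N_h .\tag{22}
$$

The expected 95% half-width on $\tilde C_{Z\gamma}$ is at least $1.96\,C^0_{Z\gamma}/\sqrt I$. Table III compares this with the width constraint.

| Method | $N_h$ | 95% reach in $\tilde C_{Z\gamma}$ |
|---|---|---|
| Any $4\ell$ interference observable, 140 fb$^{-1}$ | $7.8\times10^6$ | $\ge0.83$ |
| Any $4\ell$ interference observable, 3000 fb$^{-1}$ | $1.9\times10^8$ | $\ge0.168$ |
| Eq. (10), existing data | – | $0.161$ |

*Table III. Sensitivity to the CP-odd $hZ\gamma$ coupling in TeV$^{-2}$. The four-lepton rows assume full acceptance and no background.*

The width constraint is five times stronger than the best possible interference analysis of one experiment's Run-2 four-lepton decays. Matching it requires $N_h\gtrsim2\times10^8$, even with a perfect detector.

Equation (22) omits loop and finite-width corrections, some of which are not suppressed by $r$. The last two rows of Table III should therefore be read as comparable. Equations (20) and (21) also show that the information grows logarithmically as the cut on $m_2$ is lowered, which supports the relaxed cuts advocated in Ref. [15].

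## VI. Conclusions

The $h\to\gamma\gamma$ and $h\to Z\gamma$ widths bound two of the three CP-odd electroweak Higgs–gauge couplings, whatever the CP-even contributions to those decays. A single production asymmetry then closes the remaining direction. The intervals obtained from existing data are narrower than those projected in Ref. [3] for the full high-luminosity LHC. For $c_{H\tilde B}$ they are, to my knowledge, the strongest direct constraints with all three operators free.

These intervals rest on Gaussian approximations to published results, and the tighter set also assumes Eq. (11). The experiments could remove both limitations by using their own likelihoods.

Widths cannot establish CP violation, so a discovery still requires an asymmetry. Equation (20) fixes the information available for the $hZ\gamma$ coupling in $h\to4\ell$ to within a factor of two at leading order. With the present mass cut, this channel can at best reach the edge of the region that the widths allow.

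[^1]: The numbers from Refs. [5, 16, 19, 20, 22] are quoted from memory and have not been rechecked against the originals. Equations (7) and (8) allow any input to be updated by hand.
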